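\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\vp}{\varphi}
\newcommand{\ve}{\varepsilon}
\newcommand{\qed}{\hfill$\square$\par\medskip}
\newcommand{\step}[1]{\par\medskip\noindent{\bf #1.}}
\newcommand{\pf}{\noindent{\bf Proof.} }

\begin{document}
\title{\bf On Shock-Free Nash Equilibria for a Model of Traffic Flow}
\author{Claude}
\date{Autonomous unpublished manuscript}
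\maketitle

\begin{abstract}
We study the Nash equilibria of a departure time game on a highway, where traffic is governed by a scalar conservation law. Bressan, Harmon and Marconi recently proved that, if the common cost paid by the drivers is fixed in advance, then for generic $\C^2$ cost functions the equilibrium contains a shock.

For analytic data we remove the genericity assumption. Given any real analytic flux and cost functions, with the usual monotonicity and convexity properties, the equilibrium contains infinitely many shocks for all but finitely many values of the total number of drivers. For generic $\C^k$ costs, $2\leq k\leq\infty$, there is no exceptional value at all. In both cases a sequence of shocks accumulates at the last driver, with strengths decaying at an explicit geometric rate.

In the last section we show that exceptional values do occur for analytic data, and that for $\C^\infty$ data they can fill an interval.
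\end{abstract}

\section{Introduction}\label{sec:1}

In the model of Bressan and Han \cite{BH}, an amount $\kappa>0$ of drivers must travel along a single highway, where the density of cars obeys the Lighthill-Whitham-Richards equation \cite{LW,R}. Each driver picks a departure time, and pays the sum of a departure cost $\vp$ and an arrival cost $\psi$. For every $\kappa$ there is exactly one Nash equilibrium. All drivers then pay the same amount $c$, which increases with $\kappa$. Variations of this equilibrium are analyzed in \cite{BLSY}.

We are interested in the {\bf exceptional set}
\[
\E~\doteq~\bigl\{\kappa>0\,;~\hbox{the Nash equilibrium with $\kappa$ drivers contains no shock}\bigr\}.
\]
Two results on this set were obtained by Bressan, Harmon and Marconi \cite{BHM}. By their Proposition~7.1 the set $\E$ is bounded, because a large number of drivers creates a queue. Their Theorem~8.2 states that, for each fixed level $c$, the equilibrium departure rate has a jump for all $(\vp,\psi)$ in an open dense subset of $\C^2$. This subset depends on $c$. The theorem thus leaves open whether there is any couple of costs with $\E=\emptyset$. Moreover, it gives no information on a specific choice of the data, such as
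\begin{equation}\label{std}
f(u)=1-\sqrt{1-u},\qquad \vp(x)=-x,\qquad \psi(x)=e^x,
\end{equation}
used in the simulations in \cite{BHM}. The present paper addresses both points.

Section~\ref{sec:2} recalls the model. It also shows that the equilibrium is shock-free if and only if two saddles of a planar map are joined by an invariant graph. The map, and the necessity of this condition, are due to \cite{BHM}.

In Section~\ref{sec:3} we prove a dichotomy, valid for all data. By Theorem~\ref{t:31}, either the departure rate is $\C^1$ on its support, or else it has an infinite sequence of jumps, whose asymptotic size we determine. The mechanism by which one jump generates the next is described in \cite[Section~7]{BHM}. Our use of minimizing chains is borrowed from Aubry-Mather theory \cite{M}.

Section~\ref{sec:4} deals with generic costs. By Theorem~\ref{t:41}, for generic $(\vp,\psi)\in\C^k$ the set $\E$ is {\em empty}. Hence infinitely many shocks are present for all $\kappa>0$ simultaneously. The proof combines localized perturbations of $\psi$, as in \cite{BHM}, with a count of dimensions.

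Section~\ref{sec:5} contains the main result, Theorem~\ref{t:51}: for {\em all} real analytic data, the set $\E$ is {\em finite}. This applies in particular to (\ref{std}). The difficulty lies in the limit $\kappa\to0$, where the two saddles merge and the rescaled map approaches the identity. In such a regime the splitting of separatrices is exponentially small \cite{FS}, and asymptotic formulas typically detect it only under a generic nonvanishing condition; see for example \cite{GB}. Ushiki's theorem \cite{U} on the absence of saddle connections requires an entire map, and does not apply here. We do not estimate the splitting. Instead, we show that shock-free departure rates extend holomorphically to a disc which does not shrink as $\kappa\to 0$. There they are fixed points of a contraction, depending holomorphically on $c$ across the singular value. If $\E$ were infinite, analytic continuation in $c$ would then show that $\E$ is unbounded.

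Section~\ref{sec:6} shows that the natural stronger statements are false. The set $\E$ can be nonempty for analytic data, and it can contain an interval $]0,\bar\kappa[$ for $\C^\infty$ data. Furthermore, for a smooth flux, the generic set of costs with $\E=\emptyset$ has empty interior.

\section{The model and the equilibrium equation}\label{sec:2}

As in \cite{BH,BHM}, we call $x$ the time and $t\in[0,L]$ the position along the road. The flux of cars $u(t,x)$ then solves $u_t+f(u)_x=0$. Cars which reach the entrance at a rate larger than the capacity $M$ wait in a queue. Our standing assumptions are the following.
\begin{itemize}
\item[{\bf (A1)}] {\it The function $f$ is continuous on $[0,M]$ and of class $\C^3$ on $[0,M[\,$, with $f(0)=0$, $f'(0)>0$, $f'(M-)=+\infty$ and $f''\geq\omega_0>0$.}
\item[{\bf (A2)}] {\it The costs $\vp,\psi\in\C^2(\R)$ satisfy $\vp'<0\leq\vp''$ and $\psi,\psi',\psi''>0$. Moreover, $\vp(x)+\psi(x)\to+\infty$ as $x\to+\infty$.}
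\end{itemize}
These are the assumptions in \cite{BHM}, without the global Lipschitz bounds on $\vp,\psi$. We say that the {\bf data are analytic} if $f$ is real analytic on $[0,M[\,$, including the point $0$, and $\vp,\psi$ are real analytic on $\R$.

We subtract the free travel time $\ell_0=Lf'(0)$ from all arrival times. This amounts to replacing $\psi$ with $\psi(\cdot+\ell_0)$, and does not affect {\bf (A2)}. Define
\begin{equation}\label{FG}
F(u)\doteq L\bigl(f'(u)-f'(0)\bigr),\qquad G(s)\doteq\max_{0\leq u\leq M}\Big\{su-\int_0^uF(v)\,dv\Big\},\qquad \omega\doteq L\omega_0 .
\end{equation}
Then $G(s)=0$ for $s\leq0$, while $G'=F^{-1}$ on $[0,+\infty[\,$. Hence $G$ is strictly convex on $[0,+\infty[\,$, $0\leq G'<M$, and $G'$ has Lipschitz constant $1/\omega$. We extend $F$ to a neighborhood of $u=0$, preserving its regularity.

Let $Q(x)$ be the amount of drivers who depart before time $x$, and let $\bar u=Q'$ be the departure rate. By the Lax formula, the amount of drivers who arrive before time $s$ is
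\[
V(s)~=~\inf_{z\in\R}\bigl\{Q(z)+G(s-z)\bigr\}.
\]
A driver leaving at time $x$ arrives at time $\inf\{s\geq x\,;~V(s)\geq Q(x)\}$. In a {\bf Nash equilibrium} with cost $c$, almost every driver pays $c$, and no departure time yields a cost smaller than $c$.

The function $\Phi\doteq\vp+\psi$ is strictly convex and coercive. Call $c_0$ its minimum. By \cite{BH}, for each $\kappa>0$ there is a unique Nash equilibrium with $Q(+\infty)=\kappa$, and $c\mapsto\kappa$ is an increasing bijection from $]c_0,+\infty[$ onto $]0,+\infty[\,$. For $c>c_0$ we set
\[
[a,b]\doteq\{x\,;~\Phi(x)\leq c\},\qquad Y(x)\doteq\psi^{-1}\bigl(c-\vp(x)\bigr).
\]
On a neighborhood of $[a,b]$ one has $Y'>0$ and $Y''<0$. Moreover $Y(a)=a$, $Y(b)=b$, and $Y(x)>x$ on $]a,b[\,$. Therefore
\[
\lambda\doteq Y'(a)>1,\qquad\qquad \mu\doteq Y'(b)=-\frac{\vp'(b)}{\psi'(b)}\in\,]0,1[\,.
\]
In the equilibrium all departures occur in $[a,b]$, and a driver who leaves at $x$ arrives at $Y(x)$. This yields the equation
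\begin{equation}\label{eq}
Q(x)~=~V(Y(x))~=~\min_{z}\bigl\{Q(z)+G(Y(x)-z)\bigr\}
\end{equation}
on a neighborhood of $[a,b]$; see \cite[Sections 6 and 8]{BHM}. As a consequence $Q$ is Lipschitz and semiconcave, with $\bar u'\leq\lambda^2/\omega$ on $]a,b[$ in the sense of distributions. In particular, the limits $\bar u(x-)\geq\bar u(x+)$ exist everywhere.

For $x\in[a,b]$ the minimum in (\ref{eq}) is attained in $[a,b]$. We call $Z(x)\subseteq[a,b]$ the set of these minimizers, and write $z^-(x)\doteq\min Z(x)$, $z^+(x)\doteq\max Z(x)$. The multifunction $Z$ has closed graph.

\begin{lemma}\label{l:21}
The following properties hold.
\begin{itemize}
\item[(i)] If $z\in Z(x)$, then $\bar u$ is continuous at $z$, $\bar u(z)<M$, and $Y(x)=z+F(\bar u(z))$.
\item[(ii)] $Z(a)=\{a\}$, $Z(b)=\{b\}$, and $Z(x)\subset\,]a,x[$ for $a<x<b$.
\item[(iii)] For $a<x<b$ one has $\bar u(x\pm)=Y'(x)\,\bar u(z^\pm(x))>0$.
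\item[(iv)] If $x<x'$, then $z^+(x)<z^-(x')$.
\end{itemize}
\end{lemma}

\pf {\bf 1.} The function $Q$ is strictly increasing on $[a,b]$. Indeed, let $Q(x)=Q(x')$ with $a\leq x<x'<b$. A driver leaving at $x'$ would arrive no later than $\max\{x',Y(x)\}<Y(x')$, and pay less than $c$.

Therefore every $z\in Z(x)$ satisfies $z\leq x$. The inequality is strict if $a<x<b$, because then $G(Y(x)-x)>0$.

\step{2} At a point $z\in Z(x)$, the semiconcave function $Q$ is touched from below by a $\C^1$ function. Hence $\bar u(z\pm)=G'(Y(x)-z)$, which proves (i). Since $\bar u(a-)=0$, we have $a\notin Z(x)$ for $x>a$.

The one-sided derivatives of the minimum in (\ref{eq}) are $Y'(x)\,G'(Y(x)-z^\pm(x))$. This gives (iii). Since $b\in Z(b)$, by (i) we have $\bar u(b-)=0$. The formula for the left derivative now yields $z^-(b)=b$, completing the proof of (ii).

\step{3} Let $z\in Z(x)$, $z'\in Z(x')$, with $s=Y(x)<s'=Y(x')$. By (i), $z\neq z'$. Minimality implies
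\[
G(s-z)+G(s'-z')~\leq~G(s-z')+G(s'-z).
\]
If $z'<z$, this contradicts the strict convexity of $G$ on $[0,+\infty[\,$. \qed

Consider the local $\C^1$ diffeomorphism $T$ defined by
\begin{equation}\label{T}
T(z,u)=(x,v)\qquad\Longleftrightarrow\qquad Y(x)=z+F(u),\quad v=Y'(x)\,u .
\end{equation}
It is one-to-one, being the inverse of the map $g$ in \cite[Section 8]{BHM}. The points $A=(a,0)$ and $B=(b,0)$ are saddles, with eigenvalues $\lambda^{\pm1}$ and $\mu^{\pm1}$. The unstable direction at $A$ has slope $(\lambda^2-1)/F'(0)$, and the stable direction at $B$ has slope $(\mu^2-1)/F'(0)$. By the {\em unstable branch} of $A$ and the {\em stable branch} of $B$ we mean those which lie in $\{u>0\}$.

We use the stable manifold theorem in the following standard form \cite{I,S}. The points whose forward (backward) orbit stays close to a saddle form a curve, tangent to the stable (unstable) direction. This curve is $\C^1$, real analytic or holomorphic if the map is, and it depends continuously on the map. If the map is jointly $\C^1$ or analytic in the point and in some parameters, then so is the curve.

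A continuous function $w:[a,b]\mapsto[0,M[$ will be called a {\bf connection} if $w(a)=w(b)=0$, $w>0$ on $]a,b[\,$, and $T$ maps the graph of $w$ into itself. We then write
\[
T(z,w(z))~=~\bigl(\tau(z),\,w(\tau(z))\bigr).
\]

\begin{lemma}\label{l:22}
The departure rate $\bar u$ is continuous if and only if a connection $w$ exists. In this case $w=\bar u$ on $[a,b]$, and the following holds.
\begin{itemize}
\item[(i)] $\tau$ is an increasing homeomorphism of $[a,b]$, with $\tau(z)>z$ on $]a,b[\,$.
\item[(ii)] $\bar u\in\C^1([a,b])$, and $\bar u$ is analytic on $[a,b]$ if the data are analytic. Moreover
\begin{equation}\label{bds}
-1/\omega\leq\bar u'\leq\lambda^2/\omega,\qquad\qquad Y(x)-x\leq F(\bar u(x))\leq b-x .
\end{equation}
\item[(iii)] $c\leq\vp(0)+\psi(\ell_1)$, where $\ell_1\doteq M^{-1}\int_0^MF(u)\,du<+\infty$.
\end{itemize}
\end{lemma}

\pf {\bf 1.} Let $\bar u$ be continuous. By Lemma~\ref{l:21} the map $Z$ is single valued, hence continuous and onto $[a,b]$. The same lemma then shows that $\bar u$ is a connection.

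\step{2} Let $w$ be a connection, and set $W(x)\doteq\int_a^xw(s)\,ds$. The map $\tau$ is continuous, one-to-one, and fixes $a$ and $b$. Hence it is an increasing homeomorphism. For $a<z<b$, the derivative
\[
\partial_z\bigl[W(z)+G(Y(x)-z)\bigr]~=~G'\bigl(Y(\tau(z))-z\bigr)-G'\bigl(Y(x)-z\bigr)
\]
has the sign of $\tau(z)-x$. The minimum over $z\in[a,b]$ is thus attained only at $z=\tau^{-1}(x)$. As a function of $x$, this minimum vanishes at $a$ and has derivative $Y'(x)w(z)=w(x)$. Therefore
\[
W(x)~=~\min_{z\in[a,b]}\bigl\{W(z)+G(Y(x)-z)\bigr\}.
\]
In particular $W(\tau(z))=W(z)+G(F(w(z)))>W(z)$ on $]a,b[\,$, proving (i).

\step{3} Set $D\doteq Q-W$. Comparing the last equation with (\ref{eq}) we obtain
\[
D(z^-(x))~\leq~D(x)~\leq~D(\tau^{-1}(x)).
\]
For $x<b$, the iterates of $x$ under $\tau^{-1}$ decrease to $a$. So do the iterates under $z^-$, because their limit $\xi$ satisfies $\xi\in Z(\xi)$. Hence $D(x)=D(a)=0$, and $w=\bar u$.

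\step{4} The function $z+F(\bar u(z))=Y(\tau(z))$ is increasing, and lies between $Y(z)$ and $b$. Together with semiconcavity, this yields (\ref{bds}). In particular $\bar u$ is Lipschitz.

By (i), the graph of $\bar u$ lies on the local unstable manifold near $A$, and on the local stable manifold near $B$. Near any other point it is the image of an arc of the local unstable manifold under an iterate of $T$. It is thus a regular $\C^1$ (or analytic) curve. Having no vertical tangent, it is the graph of a $\C^1$ (or analytic) function.

\step{5} For $a<x<b$ and $z=\tau^{-1}(x)$, by (\ref{FG}) one has
\[
M(x-z)~\geq~Q(x)-Q(z)~=~G(Y(x)-z)~\geq~M\bigl(Y(x)-z-\ell_1\bigr).
\]
Hence $Y(x)\leq x+\ell_1$. If $0\in\,]a,b[\,$, this gives (iii). Otherwise $c\leq\Phi(0)$, and (iii) holds as well. \qed

If $\bar u$ is continuous, there is no queue and characteristics do not cross. On the other hand, by (\ref{eq}) a jump of $\bar u$ at $x$ corresponds to a downward jump of the arrival rate $V'$ at $Y(x)$, that is, to a shock reaching the end of the road. Thus $\E=\E(\vp,\psi)$ is the set of values of $\kappa$ for which $\bar u$ is continuous. We denote by $S\subset\,]c_0,+\infty[$ the corresponding set of costs $c$.

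\section{Cascades of shocks}\label{sec:3}

The next result does not require any genericity assumption.

\begin{theorem}\label{t:31}
Let {\bf (A1)-(A2)} hold, and let $\kappa>0$. Then either $\bar u\in\C^1([a,b])$, or there exist points $x_0<x_1<\cdots<b$ and constants $p^->p^+>0$, $C>1$ such that
\begin{equation}\label{casc}
\lim_{n\to\infty}\mu^{-n}\,\bar u(x_n\pm)=p^\pm,\qquad\qquad C^{-1}\mu^n\leq b-x_n\leq C\mu^n .
\end{equation}
In particular, for every $\kappa\notin\E$ the equilibrium contains infinitely many shocks.
\end{theorem}

\pf {\bf 1.} By Lemma~\ref{l:22} we can assume that $\bar u$ has a jump at a point $x_0$. By Lemma~\ref{l:21}, $x_0$ belongs to none of the sets $Z(x)$, and $a<x_0<b$. Define $x_1\doteq\sup\{x\,;~z^-(x)<x_0\}$. Since $Z$ has closed graph, we find $z^-(x_1)<x_0$, hence $x_1<b$, and then $z^+(x_1)>x_0$. Thus $x_1$ is again a point of jump. By induction we obtain jump points such that
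\begin{equation}\label{xn}
z^-(x_{n+1})~<~x_n~<~z^+(x_{n+1})~<~x_{n+1}.
\end{equation}
Their limit $\xi$ satisfies $\xi\in Z(\xi)$. Hence $x_n\to b$.

\step{2} Consider the backward chains
\[
\xi^\pm_{n,n}\doteq x_n,\qquad\qquad \xi^\pm_{n,k-1}\doteq z^\pm(\xi^\pm_{n,k}),\qquad 1\leq k\leq n .
\]
By (\ref{xn}) and Lemma~\ref{l:21}(iv), a downward induction on $k$ gives
\[
\xi^-_{n,k}~<~x_k~<~\xi^+_{n,k}~<~\xi^-_{n,k+1},\qquad 0\leq k<n .
\]
Hence $\xi^\pm_{n,k}\in[x_{k-1},x_{k+1}]$ for $1\leq k\leq n$. By the same monotonicity, $\xi^-_{n,k}$ decreases and $\xi^+_{n,k}$ increases with $n$. For $k\geq1$, the limits $\xi_k^\pm$ satisfy
\[
\xi_k^-<x_k<\xi_k^+,\qquad \xi^\pm_k\in Z(\xi^\pm_{k+1}),\qquad \lim_{k\to\infty}\xi_k^\pm=b .
\]
By Lemma~\ref{l:21}, $\bar u$ is continuous at these points, and the values $u_k^\pm\doteq\bar u(\xi_k^\pm)>0$ satisfy
\begin{equation}\label{orb}
Y(\xi^\pm_{k+1})=\xi^\pm_k+F(u^\pm_k),\qquad\qquad u^\pm_{k+1}=Y'(\xi^\pm_{k+1})\,u^\pm_k .
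\end{equation}

\step{3} The first identity gives $Y(\xi_k^\pm)-\xi_k^\pm\leq F(u_k^\pm)\leq b-\xi_k^\pm$. Since $Y'(b)<1$, the ratio $u_k^\pm/(b-\xi_k^\pm)$ stays between two positive constants. By the second identity, $u_k^\pm$ decays geometrically. Hence $\sum_k(b-x_k)<+\infty$. Since $Y'$ is Lipschitz, the limits
\[
p^\pm~\doteq~\lim_{k\to\infty}\mu^{-k}u_k^\pm~=~\frac{u_1^\pm}{\mu}\prod_{k\geq2}\frac{Y'(\xi_k^\pm)}{\mu}
\]
are finite and positive. This yields the bounds on $b-x_n$ in (\ref{casc}). Moreover, by Lemma~\ref{l:21}(iii) and dominated convergence,
\[
\mu^{-n}\bar u(x_n\pm)~=~\frac{\bar u(\xi^\pm_{n,1})}{\mu}\prod_{k=2}^n\frac{Y'(\xi^\pm_{n,k})}{\mu}~\to~p^\pm .
\]

\step{4} It remains to check that $p^->p^+$. If $u_k^-\leq u_k^+$ for all $k$, then (\ref{orb}) implies
\[
Y(\xi^+_{k+1})-Y(\xi^-_{k+1})~\geq~\xi_k^+-\xi_k^-~>~0 .
\]
Since $Y'<1$ near $b$, the differences $\xi_k^+-\xi_k^-$ would eventually increase, while they tend to zero. Therefore $u_k^-/u_k^+>1$ for some $k$. Since $Y'$ is decreasing, by (\ref{orb}) this ratio increases with $k$. Its limit $p^-/p^+$ is thus larger than $1$. \qed

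\section{Generic costs: shocks for every number of drivers}\label{sec:4}

For $k\in\{2,3,\ldots,\infty\}$, call $\X^k$ the set of couples $(\vp,\psi)$ of class $\C^k$ which satisfy {\bf (A2)}, with the topology of $\C^k$ convergence on compact sets. By convexity, the growth condition in {\bf (A2)} only says that $\Phi'$ is positive somewhere. Hence $\X^k$ is a $G_\delta$ subset of a Fr\'echet space, and a Baire space.

\begin{theorem}\label{t:41}
Let $f$ satisfy {\bf (A1)}. For every $\kappa_*>0$, the set
\[
\mathcal J(\kappa_*)~\doteq~\bigl\{(\vp,\psi)\in\X^k\,;~~\E(\vp,\psi)\cap[\kappa_*,+\infty[\;=\emptyset\bigr\}
\]
is open and dense in $\X^k$. Therefore, for all $(\vp,\psi)$ in a dense $G_\delta$ subset of $\X^k$ and for every $\kappa>0$, the Nash equilibrium contains infinitely many shocks, as in (\ref{casc}).
\end{theorem}

Density will be achieved by compactly supported perturbations of $\psi$ alone. One can thus keep $\vp$ fixed, impose the Lipschitz bounds of \cite{BHM}, or use the topology of uniform $\C^k$ convergence. We begin with two lemmas.

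\begin{lemma}\label{l:42}
Let $(\vp_n,\psi_n)\to(\vp,\psi)$ in $\X^2$. Let $\kappa_n\in\E(\vp_n,\psi_n)$, with $\kappa_n\geq\kappa_*>0$, and let $c_n$ be the corresponding costs. Then, along a subsequence, $\kappa_n$ converges to some $\kappa\in\E(\vp,\psi)$, and $c_n$ converges to the corresponding cost.
\end{lemma}

\pf By Lemma~\ref{l:22}(iii) we can assume $c_n\to c\geq c_0$. By convexity, the intervals $[a_n,b_n]$ converge to $[a,b]=\{\Phi\leq c\}$. Since $\kappa_*\leq M(b_n-a_n)$, we have $c>c_0$. Hence $Y_n\to Y$ in $\C^2$ on a neighborhood of $[a,b]$.

By (\ref{bds}), a subsequence of the rates $\bar u_n$ converges uniformly to a function $w$, such that $Y(x)-x\leq F(w(x))\leq b-x$ on $[a,b]$ and $w(a)=w(b)=0$. Passing to the limit in (\ref{T}), we see that $w$ is a connection. We conclude by Lemma~\ref{l:22}. \qed

Next, given $\chi_1,\ldots,\chi_m\in\C_c^\infty(\R)$, with $m\geq0$, consider the arrival costs $\psi_q\doteq\psi+\sum_iq_i\chi_i$. They satisfy {\bf (A2)} for $q\in\R^m$ small. We regard $p=(c,q)$ as a parameter.

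\begin{lemma}\label{l:43}
Assume that the equilibrium for $p_*=(c_*,0)$ is continuous, and let $J\subset\,]a,b[$ be a compact interval. For all $p$ near $p_*$ the following holds.

The unstable branch of $A_p$ begins as the graph of a function $w_p^-$ on $]a_p,\max J]$, and the stable branch of $B_p$ ends as the graph of a function $w_p^+$ on $[\min J,b_p[\,$. For $x\in J$, the maps $(p,x)\mapsto w_p^\pm(x)$ are $\C^1$. They are analytic if $m=0$ and the data are analytic.

If the equilibrium for $p$ is continuous, then $w_p^-=w_p^+$ on $J$. The converse holds provided that the interior of $J$ contains two points $\xi,\tau(\xi)$.
\end{lemma}

\pf The map $T_p(z,u)$ is jointly $\C^1$, or analytic. For $p=p_*$ both branches coincide with the graph of $\bar u$. A fixed iterate $T^n_{p_*}$ maps the local unstable arc onto an arc which extends beyond $\max J$ and has no vertical tangent. This remains true for $p$ near $p_*$. The stable manifold theorem and the implicit function theorem now yield $w_p^-$, and similarly $w_p^+$.

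If $\bar u_p$ is continuous, both branches coincide with its graph, hence $w_p^-=w_p^+$ on $J$. Conversely, if this equality holds, the two functions define a continuous function $w$ on $[a_p,b_p]$, vanishing at the endpoints, with $0<w<M$ in the interior. The part of its graph over $[\xi,b_p]$ is a terminal arc of the stable branch, and is mapped by $T_p$ into itself. The part over $[a_p,\xi]$ is mapped onto an initial arc of the unstable branch, close to the graph of $\bar u$ over $[a,\tau(\xi)]$. This arc is contained in the graph of $w$. Hence $w$ is a connection. \qed

\noindent{\bf Proof of Theorem~\ref{t:41}.} {\bf 1.} By Lemma~\ref{l:42}, the set $\mathcal J(\kappa_*)$ is open. To prove that it is dense, fix $(\vp,\psi)\in\X^k$. Call $K$ the set of costs $c\in S$ for which $\kappa\geq\kappa_*$. By the same lemma, $K$ is compact.

\step{2} Fix $c_*\in K$, and let $Y,V,\bar u,\tau$ refer to this equilibrium. Choose an open interval $I$, with closure in $]a,b[\,$, so small that $\tau^{-1}(I)$ lies to the left of $I$ and $\tau(I)$ to the right. Choose $x_1\neq x_2$ in $I$, and $\chi_1,\chi_2\in\C_c^\infty(Y(I))$ with $\chi_i(Y(x_j))=\delta_{ij}$. By Lemma~\ref{l:43}, the functions
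\[
\Sigma_j(c,q)~\doteq~\int_{\inf I}^{x_j}\bigl(w^-_{c,q}-w^+_{c,q}\bigr)\,dx,\qquad j=1,2,
\]
are $\C^1$ near $(c_*,0)$, and vanish whenever the equilibrium is continuous.

We compute them for $c=c_*$. In this case $Y_q=Y$ outside $I$. For $x\in I$ the forward orbit of $(x,\bar u(x))$ does not depend on $q$. Hence $w^+_{c_*,q}=\bar u=(V\circ Y)'$ on $I$. For $z\in\tau^{-1}(I)$ the backward orbit of $(z,\bar u(z))$ does not depend on $q$, so that this point remains on the unstable branch. Applying $T_{c_*,q}$ and using the identity $V'\bigl(z+F(\bar u(z))\bigr)=\bar u(z)$, we find $w^-_{c_*,q}=(V\circ Y_q)'$ on $I$. Therefore
\[
\Sigma_j(c_*,q)=V(Y_q(x_j))-V(Y(x_j)),\qquad\quad
\frac{\partial\Sigma_j}{\partial q_i}(c_*,0)=-\frac{V'(Y(x_j))}{\psi'(Y(x_j))}\,\delta_{ij}\,.
\]
Since $V'>0$ on $]a,b[\,$, this $2\times2$ matrix is invertible. It remains invertible at $(c,0)$, for all $c$ in a neighborhood of $c_*$.

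\step{3} Cover $K$ with finitely many such neighborhoods, and collect all the corresponding functions $\chi_i$ in a single family $\psi_q$, $q\in\R^m$. By the previous step, each point of $K\times\{0\}$ has a neighborhood where the parameters $(c,q)$ with a continuous equilibrium are contained in a $\C^1$ manifold of dimension $m-1$. The projection of such a manifold on $\R^m$ has measure zero.

Finitely many of these neighborhoods cover $K\times\{0\}$. By Lemma~\ref{l:42}, for $q$ small their union contains every $(c,q)$ with a continuous equilibrium and $\kappa\geq\kappa_*$. Hence $(\vp,\psi_q)\in\mathcal J(\kappa_*)$ for almost every small $q$, proving density.

The last statement follows from Theorem~\ref{t:31}, applied to the couples in $\bigcap_{n\geq1}\mathcal J(1/n)$. \qed

\section{Analytic data: finitely many exceptions}\label{sec:5}

We now come to the main result.

\begin{theorem}\label{t:51}
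Let {\bf (A1)-(A2)} hold, and assume that the data are analytic. Then the set $\E$ is finite. For every other $\kappa>0$, and in particular for all $\kappa$ sufficiently small, the Nash equilibrium contains infinitely many shocks, as in (\ref{casc}).
\end{theorem}

The core of the proof is the following alternative, at the singular value $c_0$.

\begin{proposition}\label{p:52}
Let the data be analytic. If $S$ accumulates at $c_0$, then $S$ contains an interval $]c_0,c_0+\delta[$ with $\delta>0$.
\end{proposition}

\subsection{Rescaling near the singular point.}

Translate $x$ and $c$ so that $\Phi$ attains its minimum at $x=0$, and $c_0=0$. Writing $Y_c$ for $Y$, we have $Y_0(0)=0$, $Y_0'(0)=1$, $Y_0''(0)<0$ and $\partial_cY_c>0$. Multiplying $x,u,c$ by positive constants does not change the form of (\ref{T}). We can thus assume
\[
F(u)=u+\OO(u^2),\qquad\qquad Y_c(x)=x+c-x^2+\OO\bigl(|x|^3+|cx|+|c|^2\bigr),
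\]
where both functions are holomorphic near the origin. For $\rho>0$, call $T_{\rho,\sigma}$ the map (\ref{T}) written in the variables
\[
x=\rho X,\qquad u=\rho^2U,\qquad c=\rho^2\sigma .
\]
It is holomorphic in $(X,U,\sigma)$. As $\rho\to0$, uniformly on bounded subsets of $\CC^3$,
\begin{equation}\label{euler}
T_{\rho,\sigma}^{\pm1}(X,U)~=~(X,U)\pm\rho\,\bigl(U+X^2-\sigma,\,-2XU\bigr)+\OO(\rho^2).
\end{equation}
Hence the iterates of $T_{\rho,\sigma}$ are Euler approximations, with step $\rho$, to the system
\begin{equation}\label{ode}
\dot X=U+X^2-\sigma,\qquad\qquad \dot U=-2XU .
\end{equation}
Along any compact family of solutions on a bounded time interval, the error is $\OO(\rho)$. Setting
\[
P_\sigma(X)\doteq2(\sigma-X^2),\qquad\qquad R\doteq U-P_\sigma(X),
\]
the system (\ref{ode}) takes the form
\begin{equation}\label{ode2}
\dot X=\sigma-X^2+R,\qquad\qquad \dot R=2XR .
\end{equation}
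We write $\D_r\doteq\{X\in\CC\,;~|X|<r\}$. In the remainder of this section, a continuous equilibrium rate is regarded as an analytic function on $[a,b]$, and its holomorphic extensions are denoted by the same symbol.

\begin{lemma}\label{l:53}
Let $c_n=\ve_n^2\in S$ with $\ve_n\downarrow0$, and let $\bar u_n$ be the corresponding rates. Fix $\Lambda>2$. For $n$ large, the functions $W_n(X)\doteq\ve_n^{-2}\bar u_n(\ve_nX)$ extend holomorphically to $\D_\Lambda$, where they converge uniformly to $P_1$.
\end{lemma}

\pf {\bf 1.} The function $W_n$ is defined on $[\alpha_n,\beta_n]\doteq[a_n/\ve_n,b_n/\ve_n]$, where $\alpha_n\to-1$ and $\beta_n\to1$. By (\ref{euler}), the maps $H_n\doteq T_{\ve_n,1}^{\lfloor1/\ve_n\rfloor}$ converge to the time-one map of (\ref{ode}) with $\sigma=1$. This map has a saddle at $(-1,0)$, whose local unstable manifold lies on the graph of $P_1$.

By the stable manifold theorem there is $r>0$ such that, for $n$ large, the local unstable manifold of $H_n$ at $(\alpha_n,0)$ is the graph of a holomorphic function $g_n$ on the disc $\{|X+1|<r\}$, with $g_n\to P_1$ uniformly. Moreover, $g_n=W_n$ on a right neighborhood of $\alpha_n$.

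\step{2} Let $\Omega\doteq\D_\Lambda\cap\{\mathrm{Re}\,X<1/2\}$. Along solutions of $\dot X=1-X^2$, the quantity $(1+X)/(1-X)$ is multiplied by $e^{2t}$. Hence every solution starting in $\CC\setminus[1,+\infty[$ exists for all $t\leq0$, and tends to $-1$ as $t\to-\infty$, locally uniformly. Choose an integer $m$ such that the flow at time $-m$ maps $\overline\Omega$ into $\{|X+1|<r/2\}$.

For $X\in\overline\Omega$ and $R$ in a small closed disc centered at $0$, consider the equation
\begin{equation}\label{root1}
U'-g_n(X')=0,\qquad\hbox{where}\quad (X',U')\doteq H_n^{-m}\bigl(X,P_1(X)+R\bigr).
\end{equation}
By (\ref{ode2}), as $n\to\infty$ the left hand side converges uniformly to $R$ times a nonvanishing function of $(X,R)$. By Rouch\'e's theorem, for $n$ large (\ref{root1}) has a unique root $R_n(X)$ in the disc. This root is simple, hence holomorphic in $X$, and $R_n\to0$ uniformly on $\Omega$.

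\step{3} For real $X$ slightly larger than $\alpha_n$, the number $W_n(X)-P_1(X)$ is small and solves (\ref{root1}), because the graph of $W_n$ is invariant. By analyticity, $W_n=P_1+R_n$ on the whole interval $[\alpha_n,1/2[\,$.

The same argument, based on the stable manifold at $(\beta_n,0)$, extends $W_n$ to $\D_\Lambda\cap\{\mathrm{Re}\,X>-1/2\}$. The two extensions agree on $]-1/2,1/2[\,$, hence on the convex set where both are defined. \qed

\subsection{An extension operator.}

Call $H^\infty(\D_r)$ the Banach space of bounded holomorphic functions on $\D_r$. For $0<\eta<1/2$, let
\[
\B_\eta~\doteq~\bigl\{W\in H^\infty(\D_1)\,;~\|W-P_0\|<\eta\bigr\}.
\]
If $|\sigma|<1$ and $\rho$ is small, for $W\in\B_\eta$ and $|X|<1/2$ the two points $T_{\rho,\sigma}^{\pm1}(X,W(X))$ lie in $\D_1\times\CC$. If they always lie on the graph of $W$, we say that $W$ is {\bf $(\rho,\sigma)$-invariant}.

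The next lemma constructs an operator which doubles the domain of invariant functions. The point is that it acts on all of $\B_\eta$, and brings every function much closer to $P_0$.

\begin{lemma}\label{l:54}
There exist $\eta\in\,]0,1/2[$ and $\rho_0,\sigma_0>0$ with the following property. For every $\rho\in\,]0,\rho_0]$ there is a holomorphic map $E_\rho:\D_{\sigma_0}\times\B_\eta\mapsto H^\infty(\D_2)$ such that
\begin{itemize}
\item[(i)] $|E_\rho(\sigma,W)-P_0|\leq\eta/10$ on $\D_2$.
\item[(ii)] If $W$ is $(\rho,\sigma)$-invariant, then $E_\rho(\sigma,W)=W$ on $\D_1$.
\end{itemize}
\end{lemma}

\pf {\bf 1.} For $\sigma=0$ and $R=0$, the solution of (\ref{ode2}) starting at $X$ is $X/(1+tX)$. On the half disc $K^+\doteq\{|X|\leq3,~\mathrm{Re}\,X\geq0\}$ one has
\begin{equation}\label{half}
|1+tX|~\geq~\max\bigl\{1,\,t|X|\bigr\}\qquad\hbox{for all } t\geq0 .
\end{equation}
We can thus fix $0<r<1/8$ so that, on the open $r$-neighborhood $\Omega^+$ of $K^+$,
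\[
|1+tX|^2\geq\frac12\quad\hbox{for } t\in[0,10],\qquad\qquad \Big|\frac{X}{1+tX}\Big|\leq\frac14\quad\hbox{for } t\in[9,10].
\]
Set $N\doteq\lfloor10/\rho\rfloor$. For $X\in\Omega^+$ consider the orbit $(X_j,U_j)\doteq T^j_{\rho,\sigma}(X,P_0(X)+R)$, $0\leq j\leq N$. By (\ref{euler}) and (\ref{ode2}) there is a constant $C$ such that, for $|R|,\rho,|\sigma|$ small,
\[
\Big|X_j-\frac{X}{1+j\rho X}\Big|~\leq~C\bigl(|R|+\rho+|\sigma|\bigr),
\]
\[
\bigl|U_N-P_0(X_N)-(1+10X)^2R\bigr|~\leq~C\bigl(|R|^2+\rho+|\sigma|\bigr).
\]
We choose first $\eta$ and then $\rho_0,\sigma_0<1$, so small that for $|R|\leq4\eta$ these two bounds are smaller than $1/4$ and $\eta$, respectively. In particular $|X_N|<1/2$. If $|X|<r$, then $|X_j|<1/2$ for all $j\leq N$.

\step{2} Given $W\in\B_\eta$, consider the equation for $R$
\begin{equation}\label{root2}
U_N-W(X_N)~=~0 .
\end{equation}
For $|R|\leq4\eta$, the left hand side differs from $(1+10X)^2R$ by less than $2\eta$. On the circle $|R|=4\eta$ one has $|(1+10X)^2R|\geq2\eta$. By Rouch\'e's theorem, (\ref{root2}) has exactly one root $R^+(X)$ in $\D_{4\eta}$. Being simple, it depends holomorphically on $(X,\sigma,W)$. Moreover $|1+10X|^2\,|R^+(X)|\leq2\eta$. By (\ref{half}), this implies
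\[
|R^+|~\leq~\eta/450\qquad\hbox{on the half circle}\quad \Gamma^+\doteq\{|X|=3,~\mathrm{Re}\,X\geq0\}.
\]
Replacing $T_{\rho,\sigma}$ with its inverse, we construct in the same way a function $R^-$ on $\Omega^-\doteq-\Omega^+$, with $|R^-|\leq\eta/450$ on $\Gamma^-\doteq-\Gamma^+$.

\step{3} Orienting both arcs counterclockwise, for $|X|<2$ we define
\[
E_\rho(\sigma,W)(X)~\doteq~P_0(X)+\frac1{2\pi i}\int_{\Gamma^+}\frac{R^+(\zeta)}{\zeta-X}\,d\zeta+\frac1{2\pi i}\int_{\Gamma^-}\frac{R^-(\zeta)}{\zeta-X}\,d\zeta .
\]
This map is holomorphic. The sum of the last two terms is bounded by $3\eta/450$, which proves (i).

Now let $W$ be invariant, and $|X|<r$. By step {\bf 1}, the first $N$ iterates of $(X,W(X))$ remain on the graph of $W$. Hence $R=W(X)-P_0(X)$ solves (\ref{root2}). The same holds for the backward iterates. Therefore $R^+=R^-=W-P_0$ on $\D_r$. Since $\Omega^+\cap\Omega^-$ is convex, $R^+$ and $R^-$ define a single holomorphic function on $\Omega^+\cup\Omega^-\supset\overline\D_3$, which coincides with $W-P_0$ on $\D_1$. Cauchy's formula yields (ii). \qed

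\subsection{Proof of the main result.}

\noindent{\bf Proof of Proposition~\ref{p:52}.} {\bf 1.} Let $c_n=\ve_n^2\in S$ with $\ve_n\downarrow0$. Take $\eta,\rho_0,\sigma_0$ as in Lemma~\ref{l:54}, with $3\rho_0^2<M$. Fix $\Lambda>2$ such that $\Lambda^{-2}<\min\{\sigma_0,\eta/4\}$, and set
\[
W_{n,\rho}(X)~\doteq~\rho^{-2}\,\bar u_n(\rho X).
\]
By Lemma~\ref{l:53}, for $\rho=\Lambda\ve_n$ these functions converge to $P_0+2\Lambda^{-2}$, uniformly on $\D_1$. Hence they lie in $\B_\eta$ for $n$ large.

Assume that $W_{n,\rho}\in\B_\eta$ for some $\rho\in[\Lambda\ve_n,\rho_0]$. Then $c_n/\rho^2<\sigma_0$. The function $W_{n,\rho}$ is $(\rho,c_n/\rho^2)$-invariant, because invariance is expressed by holomorphic identities which hold on a real interval. By Lemma~\ref{l:54}, it extends to $\D_2$, within distance $\eta/10$ from $P_0$. Since $P_0$ is homogeneous of degree $2$, this gives
\[
\|W_{n,\rho'}-P_0\|_{H^\infty(\D_1)}~\leq~\eta/10\qquad\hbox{for all } \rho'\in[\rho,2\rho].
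\]
After finitely many steps we reach $\rho_0$. Setting $\sigma_n\doteq c_n/\rho_0^2$, we conclude that for all large $n$ the function $W_{n,\rho_0}$ is $(\rho_0,\sigma_n)$-invariant, and lies within distance $\eta/10$ from $P_0$.

\step{2} For $|\sigma|<\sigma_0$ consider the holomorphic map $W\mapsto E_{\rho_0}(\sigma,W)\big|_{\D_1}$. It sends $\B_\eta$ into $\overline\B_{\eta/10}$. By Cauchy's estimate, its differential has norm $\leq1/5$ on $\overline\B_{\eta/2}$. Hence it is a contraction of this closed ball, with a unique fixed point $W^\sigma$. As a uniform limit of iterates, $W^\sigma$ is holomorphic in $\sigma\in\D_{\sigma_0}$. By step {\bf 1} and Lemma~\ref{l:54}(ii),
\begin{equation}\label{fix}
W^{\sigma_n}~=~W_{n,\rho_0}\qquad\hbox{for all $n$ large.}
\end{equation}

\step{3} The values $\sigma_n$ accumulate at $0$, which is an {\em interior} point of $\D_{\sigma_0}$. By (\ref{fix}) and the identity theorem we obtain three facts.
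\begin{itemize}
\item $W^\sigma$ is $(\rho_0,\sigma)$-invariant for every $\sigma\in\D_{\sigma_0}$.
\item $W^\sigma(X)$ is real when $\sigma$ and $X$ are real.
\item For all small $c>0$, the function $w_c(x)\doteq\rho_0^2\,W^{c/\rho_0^2}(x/\rho_0)$ vanishes at $a(c)$ and $b(c)$.
\end{itemize}
For the last one, observe that $a(c)$ and $b(c)$ are holomorphic functions of $\sqrt c$ near $0$, because $\Phi''(0)>0$.

On the circle $|X|=1/2$ one has $|P_0|=1/2>\eta$. Hence $W^\sigma$ has exactly two zeros in $\D_{1/2}$, counted with multiplicity, and $W^\sigma(1/2)<0$ for real $\sigma$. It follows that, for $c>0$ small, the zeros $a(c),b(c)$ are simple and $w_c>0$ between them. Moreover $w_c\leq3\rho_0^2<M$.

Finally, $T$ maps the graph of $w_c$ over $[a,b]$ into the real graph of $w_c$. The induced map on the abscissas is continuous and one-to-one, and fixes $a$ and $b$. Hence it maps $[a,b]$ onto itself. Thus $w_c$ is a connection, and $c\in S$ by Lemma~\ref{l:22}. \qed

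\noindent{\bf Proof of Theorem~\ref{t:51}.} {\bf 1.} Call $S'$ the set of accumulation points of $S$ in $]c_0,+\infty[\,$. It is relatively closed, and $S'\subseteq S$ by Lemma~\ref{l:42}. We claim that $S'$ is also open.

Given $c_*\in S'$, apply Lemma~\ref{l:43} with $m=0$, and with an interval $J$ whose interior contains two points $\xi,\tau(\xi)$. For each $x\in J$, the analytic function $c\mapsto w_c^-(x)-w_c^+(x)$ has zeros accumulating at $c_*$. Hence it vanishes on an interval around $c_*$, independent of $x$. By the same lemma, this interval is contained in $S$.

\step{2} By Lemma~\ref{l:22}(iii) the set $S$ is bounded. Since $]c_0,+\infty[$ is connected, we conclude that $S'=\emptyset$. By Proposition~\ref{p:52}, $S$ cannot accumulate at $c_0$ either. Hence $S$ is finite, and so is $\E$. The last statement follows from Theorem~\ref{t:31}. \qed

\section{Examples of shock-free equilibria}\label{sec:6}

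By Lemma~\ref{l:22}, to produce a shock-free equilibrium it suffices to exhibit a connection. The first two examples were found by requiring that $G(Y(x)-z)-G(Y(z)-x)$ have the form $W(x)-W(z)$. This idea comes from the random continued fractions with explicit invariant laws in \cite{LS}, and from the related identities in \cite{KV}. In both examples we take $L=1$ and $f(u)=u+\int_0^uF(v)\,dv$.

\begin{example}\label{e:61}{\rm {\bf (Analytic data with an exceptional value).} Let $M=1$ and
\[
F(u)=\ln\frac{1+4u}{1-u},\qquad \vp(x)=\ln(1+e^{-x}),\qquad \psi(x)=\ln(2+e^x).
\]
These data are analytic and satisfy {\bf (A1)-(A2)}, with globally Lipschitz costs. Take $c=\ln6$, and write $\zeta=e^z$. Then
\[
e^{Y(z)}=\frac{4\zeta-2}{\zeta+1},\qquad Y'(z)=\frac{3\zeta}{(2\zeta-1)(\zeta+1)},\qquad [a,b]=[0,\ln2].
\]
We claim that
\[
w(z)~\doteq~\frac{(\zeta-1)(2-\zeta)}{2(2\zeta-1)(\zeta+1)}
\]
is a connection, with $\tau=Y$. Indeed, let $x=Y(z)$ and $\xi=e^x$. Then
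\[
e^{z+F(w(z))}=\frac{14\zeta-10}{5\zeta-1}=\frac{4\xi-2}{\xi+1},\qquad\quad
(\xi-1)(2-\xi)=\frac{6(\zeta-1)(2-\zeta)}{(\zeta+1)^2}=6\,\xi\,w(z).
\]
These are the two identities $Y(x)=z+F(w(z))$ and $w(x)=Y'(x)w(z)$. Integrating $w$, we find that $\kappa=2\ln2-\frac54\ln3$ belongs to $\E$. Hence in Theorem~\ref{t:51} one cannot replace ``finite'' with ``empty''.}
\end{example}

\begin{example}\label{e:62}{\rm {\bf (Smooth data with an interval of exceptional values).} Let
\[
F(u)=\frac{u}{1+u}\quad\hbox{on } [0,1],\qquad\quad \vp(x)=-\ln x,\quad \psi(x)=-\ln(1-x)\quad\hbox{on } [1/4,\,3/4].
\]
Extend these functions to $\C^\infty$ data satisfying {\bf (A1)-(A2)}, with $M=2$ and globally Lipschitz costs. Then $c_0=\ln4$. For $m\doteq e^{-c}\in\,]3/16,\,1/4[\,$, one has $[a,b]\subset\,]1/4,\,3/4[$ and $Y(x)=1-m/x$. The function
\[
w(z)~\doteq~\frac{Y(z)-z}{z}~=~\frac{z-z^2-m}{z^2}
\]
takes values in $[0,1]$ on $[a,b]$. If $x=Y(z)$, so that $z(1-x)=m$, then
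\[
z+F(w(z))=z+\frac{x-z}{x}=Y(x),\qquad\quad w(x)=\frac{Y(x)-Y(z)}{x}=\frac{m}{x^2}\cdot\frac{x-z}{z}=Y'(x)\,w(z).
\]
Hence $w$ is a connection for all these values of $c$, and $\E$ contains an interval $]0,\bar\kappa[\,$. Theorem~\ref{t:51} thus fails for $\C^\infty$ data.}
\end{example}

Finally, we show that the generic set in Theorem~\ref{t:41} cannot be taken to be open.

\begin{proposition}\label{p:63}
Let $f$ satisfy {\bf (A1)} and be of class $\C^\infty$ on $[0,M[\,$. For every $k\in\{2,3,\ldots,\infty\}$, the couples with $\E(\vp,\psi)\neq\emptyset$ are dense in $\X^k$.
\end{proposition}

\pf {\bf 1.} The construction below preserves smoothness, so we can assume $k<\infty$. Fix $(\vp,\psi)\in\X^k$, with $\Phi$ attaining its minimum $c_0$ at $x=0$. Consider a polynomial
\[
w(z)~=~\ve-\alpha z^2+\sum_{j=3}^k\alpha_jz^j,\qquad\alpha>0 .
\]
We seek $\tau(z)=z+w(z)\theta(z)$ such that
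\begin{equation}\label{mass}
\int_z^{\tau(z)}w(s)\,ds~=~\int_0^{w(z)}vF'(v)\,dv .
\end{equation}
After division by $w(z)^2$, this equation becomes
\[
\theta+\theta^2\int_0^1(1-s)\,w'\bigl(z+s\,w(z)\theta\bigr)\,ds~=~\int_0^1sF'\bigl(s\,w(z)\bigr)\,ds .
\]
By the implicit function theorem it has a solution, smooth in $(z,\ve)$ near the origin, where $\theta=F'(0)/2$. On a fixed neighborhood of $0$, define $\widetilde Y_\ve$ by
\[
\widetilde Y_\ve(\tau(z))~=~z+F(w(z)).
\]
Differentiating (\ref{mass}) we find $w(\tau(z))=\widetilde Y_\ve'(\tau(z))\,w(z)$. Hence the graph of $w$ is invariant for the map (\ref{T}) associated with $\widetilde Y_\ve$.

\step{2} For $\ve=0$ one has $\widetilde Y_0(x)=x-\frac12F'(0)\alpha x^2+\OO(x^3)$. If $\alpha_j$ is increased by $\delta$, then $\theta$ changes by $\OO(z^{j-1})$, and $\tau$ changes by $\frac12F'(0)\delta z^j+\OO(z^{j+1})$. Therefore $\widetilde Y_0$ changes by $\frac12F'(0)\delta x^j+\OO(x^{j+1})$. We can thus choose $\alpha,\alpha_3,\ldots,\alpha_k$, one after the other, so that $\widetilde Y_0$ and $\psi^{-1}(c_0-\vp)$ have the same Taylor polynomial of order $k$ at $0$.

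\step{3} Set $\widetilde\psi_\ve\doteq c_0-\vp\circ\widetilde Y_\ve^{-1}$. Given $\chi\in\C_c^\infty(\R)$ with $\chi=1$ on $[-1,1]$, define
\[
\widehat\psi(x)~\doteq~\psi(x)+\chi(x/r)\bigl(\widetilde\psi_\ve(x)-\psi(x)\bigr).
\]
At $x=0$ all derivatives of $\widetilde\psi_0-\psi$ of order $\leq k$ vanish. Choosing first $r>0$ and then $\ve>0$ small, we make $\|\widehat\psi-\psi\|_{\C^k}$ as small as we like. In particular, $(\vp,\widehat\psi)$ satisfies {\bf (A2)}.

For $\ve$ small, $w$ has two zeros $a<0<b$ in $]-r,r[\,$, and $0<w<M$ between them. They are fixed points of $\tau$ and of $\widetilde Y_\ve$. Hence $[a,b]=\{\vp+\widehat\psi\leq c_0\}$, and $w$ is a connection for the costs $(\vp,\widehat\psi)$ at the level $c_0$. \qed

\begin{remark}{\rm The proof of Theorem~\ref{t:51} gives no bound on the number of exceptional values. We do not know whether this number can be arbitrarily large for analytic data, nor whether it is zero for the data in (\ref{std}).}
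\end{remark}

\end{document}
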